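\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\operatorname{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title[Almost sure blow--up for the dyadic model]
  {A short proof of almost sure blow--up for the noisy viscous dyadic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Romito proved that the viscous dyadic model with additive noise and a
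  strong non--linearity blows up with probability one. We derive this
  theorem by integrating the equation against one explicit test function.
  On every unit time interval where the solution is regular, a Gaussian
  variable built from the noise alone must lie below a fixed constant, and
  these variables are independent. The proof uses neither positivity nor
  the Markov property, and it gives an exponential tail for the blow--up
  time, uniformly in the initial condition.
\end{abstract}
\maketitle

\section{Introduction}
\subsection*{Motivations}

A natural way to prove almost sure blow--up for a stochastic equation is to
find states from which the deterministic dynamics explodes, to check that
the explosion survives a small noise, and to show that the process keeps
returning to those states. In infinite dimension each of these steps can be
laborious. We show that for the dyadic model all three can be replaced by
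completing a square.

\subsection*{The dyadic model}

Let $\nu>0$, $\lambda=2$ and $\lambda_n=\lambda^n$. The system under study is
\begin{equation}\label{e:dyadic}
  dX_n=\bigl(-\nu\lambda_n^2X_n+B_n(X)\bigr)\,dt+\sigma_n\,dW_n,
  \qquad n\geq1,
\end{equation}
where the $W_n$ are independent standard Brownian motions and
\[
  B_n(x)=\lambda_{n-1}^\beta x_{n-1}^2-\lambda_n^\beta x_nx_{n+1},
  \qquad x_0=0.
\]
Its deterministic version was proposed in \cite{FriPav04,KatPav05} to
describe the energy cascade in a fluid; see \cite{CheDaiFri23} for a survey.
Without noise, positive solutions with smooth data stay smooth for
$2<\beta\leq\frac52$ \cite{BarMorRom11}, and the recent preprint
\cite{Zha26} extends this to $\beta\leq3$. For $\beta>3$, Cheskidov
\cite{Che08} showed by a quadratic Lyapunov functional that large positive
solutions blow up.

Romito \cite[Theorem 6.2]{Rom14} proved that for $\beta>3$ and non--zero
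noise, blow--up is almost sure from every regular initial condition.
Cheskidov's functional has a cubic derivative, which is useful only when the
signs of the components are known. The proof in \cite{Rom14}, the only one
we are aware of, therefore begins with a lower bound on the negative
components and a perturbed form of Cheskidov's estimate. It continues with a
contraction lemma for the negative components, a control argument that makes
the solution large, a recurrence estimate, and a zero--one dichotomy for the
Markov process.

\subsection*{Main results}

Theorem~\ref{t:main} is Romito's theorem, under the same hypotheses on the
noise and with a quantitative conclusion. If $\tau_\infty^\alpha$ is the
first time at which $\sum_n\lambda_n^{2\alpha}X_n^2$ is infinite, where
$\alpha\geq\beta-2$, then
\[
  \Prob[\tau_\infty^\alpha>k]\leq q^k,\qquad k=1,2,\dots,
\]
with an explicit $q<1$ that does not depend on the initial condition. The
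bound holds for all solutions with locally bounded energy, and also for the
lifespan of the strong solution (Corollary~\ref{c:strong}). No result of
\cite{Rom14} or \cite{Che08} is used. We do not revisit the separate
results of \cite{Rom14} on uniqueness and regularity for $\beta\leq3$.

\subsection*{Methods}

The proof rests on two observations.

\subsubsection*{A linear functional}

The contribution of the non--linearity to the derivative of
$\sum_n\lambda_n^{-1}X_n$ is a quadratic form, and for $\beta>3$ this form
is positive definite. The signs of the components thus play no role.

Linear functionals are a familiar tool for blow--up. One is implicit in the
study of the distance to the fixed point of the forced inviscid model
\cite{CheFriPav07}. They are used for the fractal Burgers equation in
\cite{DonDuLi09} and in \cite{Mil25}, where the weight is the inverse
frequency, as it is here. Zhang \cite{Zha26} obtains a Riccati inequality
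for a linear functional of non--negative solutions of the deterministic
dyadic model with super--exponential shells. For the heat equation with
additive noise, Fern\'andez Bonder and Groisman \cite{BonGro09} get almost
sure blow--up by projecting on the first eigenfunction and applying Feller's
test.

\subsubsection*{A cut--off in time}

We multiply the weight $\lambda_n^{-1}$ by $\sin^2(\pi t)$ and integrate
between consecutive integers. There are no boundary terms, and the quadratic
form absorbs every other term containing the solution. What remains is an
inequality for the noise alone. This is the test function method of
Mitidieri and Pohozaev \cite{MitPoh01}, applied path by path.

\subsection*{Structure of the paper}

Section~\ref{s:preliminary} fixes the setting. Section~\ref{s:control}
carries out the two steps above, and this already settles the case of the
strong solution. For weak solutions, blow--up is defined in \cite{Rom14} by
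the norm being infinite at some time, which is more than being unbounded.
Section~\ref{s:time} closes this gap directly, so that we need not quote the
identification of blow--up times in \cite[Theorem 2.9]{Rom14}. The theorem
follows in Section~\ref{s:blowup}.

\section{Preliminary results and definitions}\label{s:preliminary}

The following hypotheses, those of \cite[Theorem 6.2]{Rom14}, are in force
throughout.
\begin{assumption}\label{a:noise}
  We have $\beta>3$. The numbers $\sigma_n\geq0$ are not all zero, and
  $\sup_n\lambda_n^{\alpha_0}\sigma_n<\infty$ for some $\alpha_0>\beta-3$.
\end{assumption}

\subsection{Notations}

For a real sequence $x=(x_n)_{n\geq1}$ put
\[
  \|x\|_\alpha^2=\sum_{n\geq1}\lambda_n^{2\alpha}x_n^2,
  \qquad
  |x|_*=\sup_{n\geq1}\lambda_n^{\beta-2}|x_n|,
\]
and let $V_\alpha=\{x:\|x\|_\alpha<\infty\}$ and $H=V_0$. We use the constants
\[
  \gamma=\frac{\beta-1}2,\qquad
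  \kappa=\lambda^{-1}-\lambda^{-\gamma},\qquad
  \Lambda=\sum_{j\geq0}\lambda_j^{3-\beta}.
\]
Since $\beta>3$, we have $\kappa>0$ and $\Lambda<\infty$. Moreover,
\begin{equation}\label{e:embed}
  \|x\|_\gamma^2\leq\Lambda|x|_*^2
  \qquad\text{and}\qquad
  |x|_*\leq\|x\|_\alpha\quad\text{for }\alpha\geq\beta-2.
\end{equation}

\subsection{Definitions of solution}

Let $Z_n$ be the Ornstein--Uhlenbeck process given by
$dZ_n=-\nu\lambda_n^2Z_n\,dt+\sigma_n\,dW_n$ and $Z_n(0)=0$.

\begin{definition}\label{d:solution}
  A \emph{solution} with (random) lifespan $\zeta\in(0,\infty]$ is a process
  $X$ with continuous components on $[0,\zeta)$, defined on a complete
  probability space carrying the $W_n$, such that almost surely
  \begin{equation}\label{e:integral}
    X_n(t)=X_n(0)+\int_0^t\bigl(-\nu\lambda_n^2X_n+B_n(X)\bigr)\,ds
      +\sigma_nW_n(t)
  \end{equation}
  for all $n\geq1$ and $t<\zeta$. It is a \emph{finite energy solution} if,
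  almost surely, $\zeta=\infty$ and $Y=X-Z$ is bounded in $H$ on bounded
  time intervals. In this case we set
  \[
    \tau_\infty^\alpha=\inf\{t\geq0:\|X(t)\|_\alpha=\infty\},
    \qquad\inf\emptyset=\infty.
  \]
\end{definition}

This covers both kinds of solution for which blow--up is proved in
\cite{Rom14}. The \emph{strong solution} starting at $x\in V_\alpha$ is the
maximal solution with continuous paths in $V_\alpha$, and its lifespan is
denoted by $\tau_x^\alpha$. An \emph{energy martingale solution} $\Prob_x$ is
the law of a global solution starting at $x$ for which
$Y\in L^\infty(0,T;H)\cap L^2(0,T;V_1)$ for all $T$ and an energy inequality
holds. Under $\Prob_x$ the canonical process is a finite energy solution:
the sums $\sum_{n\leq N}Y_n^2$ are continuous, so an essential bound in $H$
holds at every time.

The next fact is standard, and is needed only in Section~\ref{s:time}.
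\begin{lemma}\label{l:z}
  For every $T>0$, $\sup_{[0,T]}|Z|_*<\infty$ almost surely.
\end{lemma}
\begin{proof}
  Choose $\theta\in(0,\frac12)$ with $\alpha_0+2\theta>\beta-2$. The
  $\theta$--H\"older seminorms $[W_n]_\theta$ on $[0,T]$ all have the same
  finite mean. With $\mu=\nu\lambda_n^2$,
  \[
    Z_n(t)=\sigma_n\e^{-\mu t}W_n(t)
      +\sigma_n\int_0^t\mu\e^{-\mu r}\bigl(W_n(t)-W_n(t-r)\bigr)\,dr,
  \]
  so that $\sup_{[0,T]}|Z_n|\leq2\sigma_n\mu^{-\theta}[W_n]_\theta$. Hence
  \[
    \E\sum_{n\geq1}\lambda_n^{\beta-2}\sup_{[0,T]}|Z_n|
      \leq C\sum_{n\geq1}\lambda_n^{\beta-2-\alpha_0-2\theta}<\infty.
    \qedhere
  \]
\end{proof}

\section{Control of the noise along regular solutions}\label{s:control}

\begin{lemma}[Coercivity]\label{l:coercive}
  If $x\in V_\gamma$, then $\sum_n\lambda_n^{-1}|B_n(x)|\leq\|x\|_\gamma^2$
  and, for every $N\geq1$,
  \[
    \sum_{n\geq N}\lambda_n^{-1}B_n(x)
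      \geq\kappa\sum_{n\geq N}\lambda_n^{\beta-1}x_n^2.
  \]
\end{lemma}
\begin{proof}
  In the variables $u_n=\lambda_n^\gamma x_n$ we have
  \[
    \lambda_n^{-1}B_n(x)=\lambda^{-1}u_{n-1}^2-\lambda^{-\gamma}u_nu_{n+1}.
  \]
  Both claims follow from
  $\sum_{n\geq N}|u_nu_{n+1}|\leq\sum_{n\geq N}u_n^2\leq\sum_{n\geq N}u_{n-1}^2$.
\end{proof}

Let $\phi(t)=\sin(\pi t)$ and define
\[
  G_k=\sum_{n\geq1}\frac{\sigma_n}{\lambda_n}\int_{k-1}^k\phi^2\,dW_n
  \quad(k\geq1),
  \qquad
  K=\frac{(\nu+2\pi)^2\Lambda}{4\kappa}.
\]
The series converges almost surely. The $G_k$ are independent centred
Gaussian variables with common variance
$\frac38\sum_n\lambda_n^{-2}\sigma_n^2\in(0,\infty)$, and therefore
\begin{equation}\label{e:q}
  q:=\Prob[G_1\leq K]<1.
\end{equation}

\begin{lemma}[Main lemma]\label{l:main}
  Let $X$ be a solution and $k\geq1$. Then $G_k\leq K$ almost surely on the
  event where $\zeta>k$ and $\int_{k-1}^k\|X\|_\gamma^2\,dt<\infty$.
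\end{lemma}
\begin{proof}
  All integrals are over $[k-1,k]$. Since $\phi$ vanishes at both endpoints,
  $\int\phi^2\,dW_n=-\int(\phi^2)'W_n\,dt$. Substituting for $\sigma_nW_n$
  from \eqref{e:integral} and integrating by parts, we obtain
  \[
    \frac{\sigma_n}{\lambda_n}\int\phi^2\,dW_n
      =\int\bigl(h_n\phi X_n-\phi^2\lambda_n^{-1}B_n(X)\bigr)\,dt,
    \qquad
    h_n=\nu\lambda_n\phi-2\lambda_n^{-1}\phi'.
  \]
  Here $|h_n|\leq(\nu+2\pi)\lambda_n$. We may sum over $n$ under the integral,
  by the first claim of Lemma~\ref{l:coercive} and because
  $\sum_n\lambda_n|X_n|\leq\Lambda^{1/2}\|X\|_\gamma$. The second claim with
  $N=1$, followed by the inequality $hy-ay^2\leq h^2/(4a)$ for $a>0$, gives
  \[
    G_k\leq\int\sum_{n\geq1}
        \bigl(h_n\phi X_n-\kappa\lambda_n^{\beta-1}(\phi X_n)^2\bigr)\,dt
      \leq\int\sum_{n\geq1}\frac{h_n^2}{4\kappa\lambda_n^{\beta-1}}\,dt
      \leq K.
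    \qedhere
  \]
\end{proof}

\begin{corollary}[Blow--up of the strong solution]\label{c:strong}
  Let $\alpha\geq\beta-2$. The lifespan of a strong solution in $V_\alpha$
  satisfies $\Prob[\tau_x^\alpha>k]\leq q^k$ for every integer $k\geq1$. In
  particular, it is almost surely finite.
\end{corollary}
\begin{proof}
  On $\{\tau_x^\alpha>k\}$ the solution is bounded on $[0,k]$ in $V_\alpha$,
  hence in $V_\gamma$. By Lemma~\ref{l:main}, the independent events
  $\{G_1\leq K\},\dots,\{G_k\leq K\}$ all occur there.
\end{proof}

\section{The blow--up time}\label{s:time}

On $\{\tau_\infty^\alpha>k\}$ we only know that the norm of the solution is
finite at each time in $[0,k]$. To apply Lemma~\ref{l:main} we turn this into
a bound. The tools are a maximum principle for the tails of the linear
functional and a classical use of Baire's theorem.

\begin{proposition}\label{p:bounded}
  Let $X$ be a finite energy solution and $I\subset[0,\infty)$ a compact
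  interval. Almost surely, if $|X(t)|_*<\infty$ for every $t\in I$, then
  $\sup_I|X|_*<\infty$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{l:z} we may fix a path for which $R=\sup_I|Z|_*$ is finite,
  $Y=X-Z$ is bounded in $H$ on $I$, and
  $\dot Y_n=-\nu\lambda_n^2Y_n+B_n(X)$ for all $n$. On $I$ define
  \[
    f_N=\lambda_N^{\beta-1}\sum_{n\geq N}\lambda_n^{-1}Y_n,
    \qquad
    F=\sup_{N\geq1}|f_N|.
  \]
  The series converge uniformly, so each $f_N$ is continuous and $F$ is lower
  semicontinuous. The identity
  $\lambda_N^{\beta-2}Y_N=f_N-\lambda^{1-\beta}f_{N+1}$ gives $|Y|_*\leq2F$,
  and summing a geometric series gives $F\leq2|Y|_*$. We thus assume that $F$
  is finite at every point of $I$, and have to show that it is bounded.

  \smallskip
  \noindent\emph{Step 1: a maximum principle.}
  Let $M=(2R+\nu/\kappa)\Lambda$. We claim that if $[a,b]\subset I$ and $F$ is
  locally bounded on $(a,b)$, then
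  \begin{equation}\label{e:max}
    \sup_{[a,b]}F\leq\max\{M,F(a),F(b)\}.
  \end{equation}
  Indeed, $\lambda_n^{-1}\dot Y_n=O(\lambda_n^{3-\beta})$ locally uniformly on
  $(a,b)$, so $f_N$ can be differentiated term by term there. By Young's
  inequality and the bound $|Z_n|\leq R\lambda_n^{2-\beta}$,
  \[
    \kappa\lambda_n^{\beta-1}X_n^2
      \geq2\nu\lambda_n|X_n|-\frac{\nu^2}\kappa\lambda_n^{3-\beta}
      \geq2\nu\lambda_n|Y_n|-\frac{\nu M}{\Lambda}\lambda_n^{3-\beta}.
  \]
  Lemma~\ref{l:coercive} applies by \eqref{e:embed}, and yields
  \[
    \begin{aligned}
      \dot f_N
        &\geq\lambda_N^{\beta-1}\sum_{n\geq N}
          \bigl(\kappa\lambda_n^{\beta-1}X_n^2-\nu\lambda_n|Y_n|\bigr)\\
        &\geq\nu\lambda_N^{\beta-1}\sum_{n\geq N}
          \Bigl(\lambda_n|Y_n|-\frac M\Lambda\lambda_n^{3-\beta}\Bigr)
        \geq\nu\lambda_N^2\bigl(|f_N|-M\bigr).
    \end{aligned}
  \]
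  So $|f_N|\leq M$ at every interior maximum or minimum of $f_N$, which
  proves \eqref{e:max}.

  \smallskip
  \noindent\emph{Step 2: Baire's theorem.}
  Let $S$ be the closed set of those points of $I$ near which $F$ is
  unbounded, and suppose that $S\neq\emptyset$. The closed sets
  $S\cap\{F\leq j\}$, $j=1,2,\dots$, cover $S$, so one of them has an interior
  point $t_0$ relative to $S$. Hence there is a neighbourhood $[c,d]$ of $t_0$
  in $I$ such that $F$ is bounded on the closed set
  $E=(S\cap[c,d])\cup\{c,d\}$. Each component of $[c,d]\setminus E$ is an open
  interval that misses $S$ and has its endpoints in $E$. By \eqref{e:max},
  $F\leq\max\{M,\sup_EF\}$ on all of $[c,d]$, which contradicts $t_0\in S$.
  Thus $S$ is empty, and $F$ is bounded by compactness.
\end{proof}

\section{Blow--up for \texorpdfstring{$\beta>3$}{beta>3}}\label{s:blowup}

\begin{theorem}\label{t:main}
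  Let Assumption~\ref{a:noise} hold, let $\alpha\geq\beta-2$, and let $q<1$ be
  the number in \eqref{e:q}, which depends only on $\beta$, $\nu$ and
  $(\sigma_n)_{n\geq1}$. Every finite energy solution of \eqref{e:dyadic}
  satisfies
  \[
    \Prob[\tau_\infty^\alpha>k]\leq q^k,\qquad k=1,2,\dots.
  \]
  In particular, if $\alpha\in(\beta-2,1+\alpha_0)$, $x\in V_\alpha$ and
  $\Prob_x$ is any energy martingale solution starting at $x$, then
  \[
    \Prob_x[\tau_\infty^\alpha<\infty]=1.
  \]
\end{theorem}
\begin{proof}
  On $\{\tau_\infty^\alpha>k\}$ we have $|X(t)|_*\leq\|X(t)\|_\alpha<\infty$ for
  every $t\in[0,k]$. By Proposition~\ref{p:bounded} and \eqref{e:embed},
  almost surely on this event $X$ is bounded in $V_\gamma$ on $[0,k]$.
  Lemma~\ref{l:main} now gives
  \[
    \Prob[\tau_\infty^\alpha>k]\leq\Prob[G_1\leq K,\dots,G_k\leq K]=q^k.
  \]
  The last assertion follows by letting $k\to\infty$.
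\end{proof}

\begin{remark}
  The theorem gives $\E[\tau_\infty^\alpha]\leq(1-q)^{-1}$ whatever the initial
  condition. The argument also applies after the first singularity. Almost
  surely, every interval $[k-1,k]$ with $G_k>K$ contains a time at which
  $|X|_*=\infty$, and by the law of large numbers these $k$ have density $1-q$.
  Hence a finite energy solution is almost surely singular at arbitrarily
  large times.
\end{remark}

\end{document}
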